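\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{maindefn}[maintheo]{{\sc Definition}}
\newtheorem{mainprob}[maintheo]{{\sc Problem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Common zeros of eigenfunctions]
{B\'ezout lower bounds for eigenfunctions: common zeros of almost all pairs on a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The B\'ezout problem for eigenfunctions asks how many points the nodal sets of two Laplace eigenfunctions have in common. On a surface, the analogy with plane curves predicts about $\Lambda^2$ points when both frequencies are of size $\Lambda$. We show that the exponent in the lower bound for almost all pairs is $3/2$: (i) on every closed surface and for every orthonormal eigenbasis, all but an arbitrarily small proportion of the pairs have at least $c\Lambda^{3/2}$ common zeros, and (ii) on the round sphere there is an eigenbasis in which a positive proportion of the pairs have at most $C\Lambda^{3/2}\log\Lambda$. Nothing is assumed about the geodesic flow. The main tools are (iii) an almost orthogonality estimate for sums of quadratic forms at the wavelength scale, and (iv) a positive measure on the chords of a nodal loop against which all plane waves of a given higher frequency are negatively correlated.
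\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An eigenfunction of frequency $\lambda$ on a Riemannian surface is often compared with a polynomial of degree $\lambda$, and its nodal set with an algebraic curve. The B\'ezout problem is to decide how far this comparison extends to the intersection of two nodal sets. The study of common zeros of several eigenfunctions was proposed by Arnold \cite[Problem 2003-10]{A}, with Courant's upper bound as the model. B\'ezout's theorem, however, says two things: curves cannot meet too often, and over $\C$ they must meet. Nodal sets are real, and two of them can be disjoint. So the second half of the problem is a statistical one. How many common zeros must a typical pair of eigenfunctions have?

We answer this question for closed surfaces, up to a logarithm. Theorem~\ref{PAIRS} gives $c\Lambda^{3/2}$ common zeros for almost all pairs, for every smooth metric and every eigenbasis. Theorem~\ref{SHARP} shows that the exponent cannot be raised, so the order $\Lambda^2$ suggested by B\'ezout's theorem is false in this generality.

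Earlier results on common zeros are of three types. Gichev \cite{G} proved that two eigenfunctions with the same nonzero eigenvalue have at least one common zero when $H^1(M,\R)=0$. Mean values of B\'ezout order are known for random eigenfunctions on certain homogeneous spaces \cite{AK} and for random plane waves \cite{BD}. Upper bounds for a coarse count, which ignores small oscillations, are proved in \cite{BPPPSS}. There is also a large literature on the intersections of one nodal set with a fixed curve, including \cite{BR,GRS,J,JZ}; the lower bounds in those papers use arithmetic or ergodicity. We have not found any earlier lower bound, growing with the frequency, for the common zeros of deterministic eigenfunctions on a general surface.

Throughout, $(M,g)$ is a closed connected $C^\infty$ Riemannian surface, and $\{\phi_j\}$ is a real orthonormal basis of $L^2(M)$ with
$$
-\Delta\phi_j=\lambda_j^2\phi_j,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots .
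$$
We call $\lambda_j$ the frequency of $\phi_j$ and put $N(\Lambda)=\#\{j:\lambda_j\le\Lambda\}$. The nodal set of $\phi$ is $Z_\phi$, and
$$
n(\phi,\psi)=\#(Z_\phi\cap Z_\psi)\in\{0,1,2,\dots,\infty\}.
$$
The remaining notation is collected in \S\ref{NOTATION}.

\subsection{A lower bound for almost all pairs}

On the torus $\R^2/2\pi\Z^2$, the eigenfunctions $\cos(k\cdot x)$ and $\cos(k'\cdot x)$ have $4|\det(k,k')|$ common zeros when $k,k'$ are independent. But $\cos(k\cdot x)$ and $\cos(2k\cdot x)$ have none. On the round sphere, zonal harmonics of consecutive degrees about the same axis have none either. Any lower bound must therefore allow exceptional pairs.

\begin{maintheo}\label{PAIRS}
For every $\epsilon>0$ there are $c,\Lambda_0>0$, depending only on $(M,g)$ and $\epsilon$, such that for $\Lambda\ge\Lambda_0$,
$$
n(\phi_j,\phi_k)\ge c\,\Lambda^{3/2}
$$
for all but at most $\epsilon N(\Lambda)^2$ of the pairs $(j,k)$ with $\lambda_j,\lambda_k\le\Lambda$.
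\end{maintheo}

We deduce this from a statement which locates the common zeros, and in which the eigenfunction of lower frequency is arbitrary. If $\psi$ is an eigenfunction of frequency $\mu$, let
\begin{equation}\label{EDEF}
E_R(\phi,\psi)=\int_{\{x\,:\,d(x,\,Z_\phi\cap Z_\psi)>R/\mu\}}\phi^2\,dA .
\end{equation}
The distance to the empty set is $+\infty$.

\begin{maintheo}\label{MASS}
For every $K\ge2$ and $\epsilon>0$ there are $R,\mu_0>0$, depending only on $(M,g)$, $K$ and $\epsilon$, such that every real eigenfunction $\psi\not\equiv0$ of frequency $\mu\ge\mu_0$ satisfies
$$
\sum_{\mu\le\lambda_j\le K\mu}E_R(\phi_j,\psi)\le\epsilon\,\mu^2 .
$$
\end{maintheo}

The sum has of order $\mu^2$ terms. So for most $j$, nearly all of the mass of $\phi_j$ lies within a bounded number of wavelengths of a common zero.

\subsection{Sharpness of the exponent}

Theorem~\ref{MASS} gives no information where both eigenfunctions are very small. A Gaussian beam has its mass in a region of area about $\Lambda^{-1/2}$, which contains about $\Lambda^{3/2}$ disjoint discs of radius $\Lambda^{-1}$. Outside that region a tiny perturbation determines the nodal lines, and it can be chosen to make them nearly parallel for many eigenfunctions at once.

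\begin{maintheo}\label{SHARP}
On the round sphere $S^2$ there are a real orthonormal eigenbasis and constants $c,C>0$ such that, for all large $\Lambda$, at least $cN(\Lambda)^2$ pairs $(j,k)$ with $\lambda_j,\lambda_k\le\Lambda$ satisfy
$$
n(\phi_j,\phi_k)\le C\,\Lambda^{3/2}\log\Lambda .
$$
\end{maintheo}

\subsection{Applications}

Any bound on the concentration of eigenfunctions can be inserted into Theorem~\ref{MASS}.

\begin{maincor}\label{LFOUR}
In Theorem~\ref{PAIRS} the lower bound can be replaced by $c\Lambda^2\|\phi_j\|_{L^4}^{-4}$, where the pair is ordered so that $\lambda_k\le\lambda_j$. In particular, on a flat torus it can be replaced by $c\Lambda^2$, for every eigenbasis.
\end{maincor}

\begin{maincor}\label{ERG}
Suppose that the geodesic flow is ergodic, and let $U\subset M$ be open and nonempty. Then Theorem~\ref{PAIRS} holds for the number of common zeros in $U$, with constants which may also depend on $U$ and on the basis.
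\end{maincor}

The table compares the three counts on the whole surface.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Surface & Basis & Proportion of pairs & $n(\phi_j,\phi_k)$\\
\hline
any & any & $\ge1-\epsilon$ & $\ge c\Lambda^{3/2}$\\
\hline
flat torus & any & $\ge1-\epsilon$ & $\ge c\Lambda^{2}$\\
\hline
round sphere & as in \S\ref{SPHERE} & positive & $\le C\Lambda^{3/2}\log\Lambda$\\
\hline
\end{tabular}
\end{center}
\medskip

\subsection{Sketch of the proof}

The set $Z_\psi$ passes within a bounded number of wavelengths of every point. Near each point it contains either a long arc or a short closed loop. Suppose that $\phi_j$ has no zeros on the arcs and loops in some disc. We want to conclude that $\phi_j$ has little mass there.

On a long arc we use the comparison behind the sign change results of \cite{GRS,JZ}: a function of one sign has its $L^2$ norm controlled by its integral and its supremum. The integral is small on average over $j$, and the supremum is controlled on average over the arcs. On a short loop we use instead that $\phi_j(a)\phi_j(b)>0$ for all points $a,b$ of the loop. We construct a positive measure on such pairs for which every plane wave with the frequency of $\phi_j$ has negative correlation.

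Both arguments concern values of $\phi_j$ on $Z_\psi$, and these have to be compared with the mass of $\phi_j$ nearby. We have no control on the shape of $Z_\psi$, so the comparison must be uniform over all configurations. After rescaling to unit frequency it takes the following form.

\begin{maindefn}\label{FORM}
Let $m$ be a finite real measure of compact support on $\R^2\times\R^2$, invariant under exchange of the factors. The associated form and its symbol are
$$
q(F)=\int F(a)\overline{F(b)}\,dm(a,b),\qquad
\sigma_q(\xi)=\int e^{i\xi\cdot(a-b)}\,dm(a,b)\quad(\xi\in S^1).
$$
The size of $q$ is the total variation of $m$. We say that $q$ is supported in $B$ if $m$ is supported in $B\times B$, and that $q$ is balanced if $\sigma_q\equiv0$.
\end{maindefn}

Write $B_R$ for the closed disc of radius $R$ about $0$ in $\R^2$.

\begin{maintheo}\label{AO}
For $r\ge1$ there is $C_r>0$, and for $R\ge r$ there is $\eta=\eta(R)>0$, with the following property. Let $\{F_j\}$ be a finite family of real continuous functions on $B_{2R}$ such that
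\begin{equation}\label{COV}
\Big|\sum_jF_j(a)F_j(b)-J_0(|a-b|)\Big|\le\eta\qquad(a,b\in B_{2R}).
\end{equation}
Let $P\subset B_R$ be $\frac12$-separated. For each $x\in P$ let $q_x$ be a balanced form of size at most $1$ supported in $x+B_r$. Then
$$
\sum_j\Big|\sum_{x\in P}q_x(F_j)\Big|\le C_r\,R^{7/4}.
$$
\end{maintheo}

The trivial bound is $CR^2$. A related cancellation, for Fourier integral operators whose canonical relations do not commute with the dynamics, is used in the quantum ergodic restriction theorems of \cite{TZ} (see also \cite{DZ}). There, as here, diagonal matrix elements are bounded through a Hilbert--Schmidt norm and a local Weyl law. Those theorems concern one fixed hypersurface and need dynamical hypotheses. In Theorem~\ref{AO} the averaging comes from the sum over $x$, and no such hypothesis appears.

The last step, from Theorem~\ref{MASS} to Theorem~\ref{PAIRS}, counts wavelength discs by means of Sogge's $L^p$ estimates, as in \cite{CM}.

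\subsection{Concluding introductory remarks}

We do not know whether the logarithm in Theorem~\ref{SHARP} can be removed. Two larger questions are also left open.

\begin{mainprob}
Does Theorem~\ref{PAIRS} hold with $\Lambda^2$ in place of $\Lambda^{3/2}$ on negatively curved surfaces? Does Theorem~\ref{MASS} hold in higher dimensions?
\end{mainprob}

By Corollary~\ref{LFOUR}, the first would follow from bounded $L^4$ norms along a subsequence of density one. For the second, our argument needs the right side of \eqref{MAXEQ} below to be $o(L)$, and the proof of that estimate gives this only in dimension two.

\section{Nodal sets and spectral kernels on a surface}\label{BACK}

This section records the standard facts that we use. Constants $C$ may depend on $(M,g)$ and on $K$; other dependences are shown by subscripts. Geodesic balls are written $B(x,r)$. We fix a real eigenfunction $\psi\not\equiv0$ of frequency $\mu$ and put $h=1/\mu$. All thresholds for $\mu$ below are independent of $\psi$ and of the basis.

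\subsection{Arcs and loops}

There is $C_0=C_0(M,g)$ such that every ball of radius $C_0h$ meets $Z_\psi$ \cite{Br}. The set $Z_\psi$ is a finite embedded graph, possibly with components that are circles, and every vertex has even degree at least four \cite{Ch}.

\begin{lem}\label{DICH}
Let $L$ be a positive integer with $Lh$ less than the injectivity radius, and let $z\in Z_\psi$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a connected set $\gamma\subset Z_\psi\cap\overline{B(z,Lh)}$ containing points $y_1,\dots,y_L$ with $d(z,y_i)=ih$.
\item[(b)] There is a Jordan curve $\gamma\subset Z_\psi\cap B(z,Lh)$, and the domain $D\subset B(z,Lh)$ which it bounds has first Dirichlet eigenvalue at most $\mu^2$.
\end{enumerate}
\end{lem}

\begin{proof}
If the component of $Z_\psi$ through $z$ leaves $B(z,Lh)$, follow a path in it from $z$ until the first exit. This gives (a). Otherwise that component is a finite graph in $B(z,Lh)$ without endpoints, so it contains a Jordan curve. The restriction $\psi|_D$ is a nonzero element of $H^1_0(D)$ with Rayleigh quotient $\mu^2$. This gives (b).
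\end{proof}

\subsection{The local Weyl law}

By H\"ormander's theorem \cite{Ho}, for each fixed $A$,
\begin{equation}\label{LWL}
\sum_{\lambda_j\le\lambda}\phi_j(x)\phi_j(y)=\frac1{2\pi}\int_0^\lambda J_0\big(s\,d(x,y)\big)\,s\,ds+O_A(\lambda),
\end{equation}
uniformly for $\lambda\ge1$ and $d(x,y)\le A/\lambda$. In particular $N(\lambda)=\frac{1}{4\pi}\operatorname{Area}(M)\lambda^2+O(\lambda)$. We need two consequences.

First, let $W=(t\mu,t\mu+w]$ with $1\le t\le K$ and $\sqrt\mu\le w\le2\sqrt\mu$, and put $n_W=t\mu w/2\pi$. Subtracting two instances of \eqref{LWL} gives
\begin{equation}\label{WINDOW}
\frac1{n_W}\sum_{\lambda_j\in W}\phi_j(x)\phi_j(y)=J_0\big(t\mu\,d(x,y)\big)+O_A(\mu^{-1/2})
\qquad(d(x,y)\le Ah).
\end{equation}

Second, let $f$ be an even Schwartz function with $\operatorname{supp}\hat f\subset[-T,T]$, and put
$$
\Pi_f(x,y)=\sum_jf(h\lambda_j)\phi_j(x)\phi_j(y).
$$
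By finite speed of propagation, $\Pi_f(x,y)=0$ for $d(x,y)>Th$. For $d(x,y)\le Th$,
\begin{equation}\label{SMOOTH}
h^2\,\Pi_f(x,y)=\frac1{2\pi}\int_0^\infty f(s)\,J_0\big(s\,d(x,y)/h\big)\,s\,ds+o(1)\qquad(h\to0).
\end{equation}
This follows on integrating by parts, using \eqref{LWL} for bounded $h\lambda$ and the bound $O(\lambda^2)$ for its left side in the tail. For fixed $T$ the error is uniform in $x,y$, and in $f$ ranging over a bounded set of Schwartz functions.

\section{Almost orthogonality: Proof of Theorem \ref{AO}}

We regard points of $S^1$ also as complex numbers, and $d\xi$ is the rotation invariant probability measure. Put $q=\sum_{x\in P}q_x$, and let $m_x$ be the measure defining $q_x$. Note that $\#P\le CR^2$.

\subsection{Reduction to a Hilbert--Schmidt norm}

For $k\in\Z$ let
$$
e_k(a)=\int_{S^1}e^{i\xi\cdot a}\,\xi^k\,d\xi=i^kJ_k(|a|)\,e^{ik\arg a}.
$$
These functions are mutually orthogonal in $L^2(B_{2R})$, and Parseval's identity on $S^1$ gives
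\begin{equation}\label{ADD}
\sum_ke_k(a)\overline{e_k(b)}=J_0(|a-b|).
\end{equation}
Let $k_0=\lceil6R\rceil$. For $|k|>k_0$ and $a\in B_{2R}$ we have $|e_k(a)|\le R^{|k|}/|k|!\le2^{-|k|}$. For a continuous function $F$ on $B_{2R}$ define
$$
c_k(F)=\frac{\langle F,e_k\rangle_{L^2(B_{2R})}}{\|e_k\|^2_{L^2(B_{2R})}},\qquad
F^\flat=\sum_{|k|\le k_0}c_k(F)\,e_k .
$$

Consider the quantities
$$
\sum_jc_k(F_j)\overline{c_{k'}(F_j)}\quad(|k|,|k'|\le k_0),\qquad
\sum_j|F_j(a)-F_j^\flat(a)|^2\quad(a\in B_{2R}).
$$
Each is a linear functional of the kernel $\sum_jF_j\otimes F_j$, bounded in the supremum norm by a constant depending only on $R$. By \eqref{ADD}, their values at the kernel $J_0(|a-b|)$ are $\delta_{kk'}$ and $\sum_{|k|>k_0}|e_k(a)|^2\le4^{-k_0}$. We can therefore choose $\eta(R)$ so that \eqref{COV} implies
\begin{equation}\label{TWO}
\Big(\sum_jc_k(F_j)\overline{c_{k'}(F_j)}\Big)_{|k|,|k'|\le k_0}\le2I,\qquad
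\sum_j|F_j(a)-F_j^\flat(a)|^2\le R^{-4},
\end{equation}
and also $\sum_jF_j(a)^2\le2$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{FLAT}
\sum_j|q(F_j)-q(F_j^\flat)|\le C\,\#P\cdot R^{-2}\le C .
\end{equation}

If $f(\xi)=\sum_{|k|\le k_0}c_k(F)\xi^k$, then
$$
q(F^\flat)=\iint\Theta(\xi,\xi')f(\xi)\overline{f(\xi')}\,d\xi\,d\xi',\qquad
\Theta(\xi,\xi')=\sum_{x\in P}\int e^{i(\xi\cdot a-\xi'\cdot b)}\,dm_x(a,b).
$$
This is a Hermitian form in the $2k_0+1$ variables $c_k(F)$, with Hilbert--Schmidt norm at most $\|\Theta\|_{L^2(S^1\times S^1)}$. Let $\kappa_i$ be its eigenvalues. Diagonalizing the form and using the first inequality in \eqref{TWO}, we get
\begin{equation}\label{HS}
\sum_j|q(F_j^\flat)|\le2\sum_i|\kappa_i|\le2\,(2k_0+1)^{1/2}\,\|\Theta\|_{L^2}.
\end{equation}

\subsection{The kernel estimate}

In view of \eqref{FLAT} and \eqref{HS}, the next lemma completes the proof of Theorem~\ref{AO}.

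\begin{lem}
$\|\Theta\|_{L^2(S^1\times S^1)}\le C_rR^{5/4}$.
\end{lem}

\begin{proof}
Write $\Theta=\sum_xe^{i(\xi-\xi')\cdot x}\,\theta_x(\xi,\xi')$, where
$$
\theta_x(\xi,\xi')=\int e^{i(\xi\cdot(a-x)-\xi'\cdot(b-x))}\,dm_x(a,b).
$$
Each derivative of $\theta_x$ on $S^1\times S^1$ is bounded in terms of $r$. Since $q_x$ is balanced, $\theta_x$ vanishes on the diagonal. Hence its quotient by the complex number $\xi-\xi'$ is smooth, again with bounds depending only on $r$. Expanding the quotient in a Fourier series,
$$
\theta_x(\xi,\xi')=(\xi-\xi')\sum_{k,k'}s_{x,k,k'}\,\xi^k\xi'^{\,k'},\qquad
|s_{x,k,k'}|\le C_r(1+|k|+|k'|)^{-3}.
$$
By the triangle inequality it suffices to prove that
\begin{equation}\label{GOAL}
\iint|\xi-\xi'|^2\,|G(\xi-\xi')|^2\,d\xi\,d\xi'\le CR^{5/2}
\end{equation}
whenever $G(\omega)=\sum_{x\in P}s_xe^{i\omega\cdot x}$ with $|s_x|\le1$.

The image of $d\xi\,d\xi'$ under $(\xi,\xi')\mapsto\omega=\xi-\xi'$ has density $\pi^{-2}|\omega|^{-1}(4-|\omega|^2)^{-1/2}$ on $|\omega|<2$. So the left side of \eqref{GOAL} is at most
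\begin{equation}\label{EDGE}
C\int_{|\omega|<2}|G(\omega)|^2\,(2-|\omega|)^{-1/2}\,d\omega .
\end{equation}
Majorize the indicator function of $B_3$ by a nonnegative Schwartz function whose Fourier transform is supported in $B_{1/4}$. As $P$ is $\frac12$-separated and lies in $B_R$, this gives
$$
\|G\|^2_{L^2(B_3)}\le CR^2,\qquad\|\nabla G\|^2_{L^2(B_3)}\le CR^4 .
$$
For $1\le\rho\le2$, the trace inequality now yields
$$
\int_{|\omega|=\rho}|G|^2\le C\|G\|_{L^2(B_3)}\big(\|G\|_{L^2(B_3)}+\|\nabla G\|_{L^2(B_3)}\big)\le CR^3 .
$$
The region $|\omega|\le2-1/R$ contributes at most $CR^{1/2}R^2$ to \eqref{EDGE}. The remaining annulus contributes at most $CR^3R^{-1/2}$. This proves \eqref{GOAL}.
\end{proof}

\section{Short nodal loops: a measure on chords}

This section is Euclidean. The frequency of the plane waves is $1$, and the loop bounds a domain of lower fundamental frequency.

\begin{lem}\label{CHORD}
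Let $0<\tau<1$, and let $D\subset\R^2$ be a Jordan domain with first Dirichlet eigenvalue at most $1-\tau$. Then there is a form $q_D$, defined by a positive measure on $\partial D\times\partial D$, with
$$
\sigma_{q_D}\equiv-1
$$
and with size at most $C\operatorname{Area}(D)/\tau$.
\end{lem}

\begin{proof}
Let $v\ge0$ be the $L^2$-normalized first Dirichlet eigenfunction of $D$, extended by zero. Then $v\in H^1(\R^2)$ and $\|\nabla v\|_{L^2}\le1$. Moreover $(\Delta+1-\tau)v\ge0$ as a distribution on $\R^2$. To see this, test the equation for $v$ against $\chi\min(kv,1)\in H^1_0(D)$, with $0\le\chi\in C_c^\infty(\R^2)$, and let $k\to\infty$.

Let $w(z)=\int v(y+z)v(y)\,dy$. This is an even, nonnegative $C^2$ function supported in $\overline{D-D}$, and $(\Delta+1)w\ge\tau w$. Also
$$
1-w(z)=\tfrac12\|v(\cdot+z)-v\|^2_{L^2}\le\tfrac12|z|^2,
$$
so $w\ge\frac12$ on $B_1$. Therefore
$$
\nu=(\Delta+1)w-\tfrac\tau2\,\mathbf 1_{B_1}
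$$
is an even nonnegative function supported in $\overline{D-D}$, and
$$
\int\nu\le\int w=\Big(\int v\Big)^2\le\operatorname{Area}(D).
$$
The Fourier transform of $(\Delta+1)w$ vanishes on $S^1$. Hence, for $\xi\in S^1$,
$$
\int e^{i\xi\cdot z}\nu(z)\,dz=-\frac\tau2\int_{B_1}\cos(\xi\cdot z)\,dz=-c_1\tau,\qquad c_1=\pi J_1(1)>0 .
$$

Next, every $z\in D-D$ is a chord of $\partial D$. Otherwise the Jordan curves $\partial D$ and $\partial D+z$ would be disjoint while their interiors overlap. They would then be nested, and a bounded set cannot contain a nontrivial translate of itself. By compactness, $\overline{D-D}\subset\partial D-\partial D$.

It follows that $\nu(z)\,dz$ is the image of a positive measure on $\partial D\times\partial D$ under $(a,b)\mapsto a-b$. Since $\nu$ is even, we may symmetrize this measure. Dividing it by $c_1\tau$ gives $q_D$.
\end{proof}

\section{Long nodal arcs: sums and suprema}

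We return to $M$. The first lemma shows square root cancellation in sums along an arc, on average over the spectrum.

\begin{lem}\label{BESSEL}
Let $\mu\ge1$. If $y_1,\dots,y_L\in M$ are $h$-separated, then
$$
\sum_{\lambda_j\le K\mu}\Big|\sum_{i=1}^L\phi_j(y_i)\Big|^2\le CL\mu^2 .
$$
\end{lem}

\begin{proof}
Choose an even Schwartz function $f\ge0$ with $f\ge1$ on $[0,K]$ and $\operatorname{supp}\hat f\subset[-\frac12,\frac12]$. The left side is at most $\sum_{i,i'}\Pi_f(y_i,y_{i'})$. The terms with $i\ne i'$ vanish, and each diagonal term is $O(\mu^2)$.
\end{proof}

The second lemma limits how often one eigenfunction can focus. It uses spectral cutoffs localized to small balls, as in \cite{So2}.

\begin{lem}\label{MAX}
Let $L\ge1$ and $\mu\ge\mu_0(K,L)$, and let $P\subset M$ be $h$-separated. If $\mu\le\lambda_j\le K\mu$, then
\begin{equation}\label{MAXEQ}
h^2\sum_{x\in P}\ \sup_{d(x,y)\le2Lh}\phi_j(y)^2\le CL^{2/3},
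\end{equation}
with $C$ independent of $L$.
\end{lem}

\begin{proof}
Let $P'$ be a maximal $Lh$-separated subset of $M$. For $x'\in P'$ choose a point where $|\phi_j|$ is largest on $\overline{B(x',3Lh)}$, and let $S$ be the resulting family of points, indexed by $P'$. Every $x\in P$ is within $Lh$ of some $x'$, and each $x'$ accounts for at most $CL^2$ points $x$. So it suffices to show that
\begin{equation}\label{SPIKE}
h^2\sum_{y\in S}\phi_j(y)^2\le CL^{-4/3}.
\end{equation}

Put $T=L^{4/3}$ and $t=h\lambda_j\in[1,K]$. Fix a Schwartz function $\chi\ge0$ with $\chi(0)=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$, and let
$$
f(s)=\chi(T(s-t))+\chi(T(-s-t)).
$$
Since $|J_0(r)|\le C(1+r)^{-1/2}$, we have $s|J_0(s\rho)|\le C(s+s^{1/2})(1+\rho)^{-1/2}$ for $s,\rho\ge0$. Thus \eqref{SMOOTH} gives, for $\mu$ large in terms of $K$ and $L$,
$$
h^2|\Pi_f(y,y')|\le\frac CT\Big(1+\frac{d(y,y')}h\Big)^{-1/2}\mathbf 1_{\{d(y,y')\le Th\}} .
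$$
A ball of radius $\rho h$ contains at most $C(1+\rho/L)^2$ members of $S$. Summing dyadically, each row of the matrix $(h^2|\Pi_f(y,y')|)_{y,y'\in S}$ has sum at most
$$
\frac CT\big(1+T^{3/2}L^{-2}\big)\le CL^{-4/3}.
$$
By Schur's test, the matrix $(h^2\Pi_f(y,y'))$ has norm at most $CL^{-4/3}$. Because $f\ge0$ and $f(t)\ge1$, it dominates the rank one matrix $(h^2\phi_j(y)\phi_j(y'))$. The norm of the latter is the left side of \eqref{SPIKE}.
\end{proof}

\section{Mass near common zeros: Proof of Theorems \ref{PAIRS} and \ref{MASS}}

We use parameters $\tau\in(0,\frac12]$, an integer $L\ge\max(C_0,1)$, and $R\ge3L$. They will be chosen in that order, and $\mu$ is then taken large in terms of all three. Since $E_{4R}\le1$, Weyl's law gives
\begin{equation}\label{LOW}
\sum_{\mu\le\lambda_j\le(1+\tau)\mu}E_{4R}(\phi_j,\psi)\le C\tau\mu^2 .
\end{equation}
Divide $((1+\tau)\mu,K\mu]$ into half-open intervals $W$ of lengths between $\sqrt\mu$ and $2\sqrt\mu$. With $n_W$ as in \eqref{WINDOW}, we have $\sum_Wn_W\le C\mu^2$.

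\subsection{Construction of the balanced forms}

Let $P$ be a maximal $h$-separated subset of $M$, and $Q$ a maximal $Rh$-separated subset. Then $\#P\le Ch^{-2}$ and $\#Q\le C(Rh)^{-2}$. Partition $P$ into sets $P_p\subset B(p,Rh)$, $p\in Q$.

For each $x\in P$, choose a point of $Z_\psi\cap B(x,C_0h)$ and apply Lemma~\ref{DICH} to it. This gives a connected set
$$
\gamma_x\subset Z_\psi\cap\overline{B(x,2Lh)} .
$$
If (a) holds we call $x$ {\it long}, and we have $h$-separated points $y_{x,1},\dots,y_{x,L}\in\gamma_x$. Otherwise we call $x$ {\it short}, and $\gamma_x=\partial D_x$ as in (b). These choices do not depend on $j$.

Fix $p\in Q$ and an interval $W$ with left endpoint $t\mu$. Use the coordinates $a\mapsto\exp_p(a/(t\mu))$ on $B_{2KR}$, and let $F_{j,p}$ be the expression of $\phi_j$ in them, for $\lambda_j\in W$. In these coordinates $(t\mu)^2g$ tends to the Euclidean metric as $\mu\to\infty$, uniformly in $p$ and $W$. So for large $\mu$:
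\begin{itemize}
\item $P_p$ is a $\frac12$-separated subset of $B_{KR}$;
\item for $x\in P_p$, the ball $B(x,h)$ lies in $x+B_{2K}$, and $\overline{B(x,2Lh)}$ lies in $x+B_{3KL}$;
\item for short $x\in P_p$, the Euclidean first Dirichlet eigenvalue of $D_x$ is at most $(1+\tau)^{-2}+o(1)\le1-\tau$.
\end{itemize}

Let $A_x(F)$ be the mean value of $|F|^2$ on $x+B_{2K}$. This is a form with symbol $1$. Define
$$
q_x(F)=
\begin{cases}
A_x(F)-\dfrac1L\displaystyle\sum_{i=1}^L|F(y_{x,i})|^2,&x\text{ long},\\[3mm]
A_x(F)+q_{D_x}(F),&x\text{ short}.
\end{cases}
$$
By Lemma~\ref{CHORD}, every $q_x$ is balanced, is supported in $x+B_{3KL}$, and has size at most $C_{L,\tau}$. By \eqref{WINDOW}, the family $\{n_W^{-1/2}F_{j,p}:\lambda_j\in W\}$ satisfies \eqref{COV} on $B_{2KR}$ once $\mu$ is large. Theorem~\ref{AO}, with radii $3KL$ and $KR$, gives
$$
\sum_{\lambda_j\in W}\Big|\sum_{x\in P_p}q_x(F_{j,p})\Big|\le C_{L,\tau}\,R^{7/4}\,n_W .
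$$
Put $X_j=h^2\sum_{p\in Q}\big|\sum_{x\in P_p}q_x(F_{j,p})\big|$. Summing over $p$ and $W$, we obtain
\begin{equation}\label{XSUM}
\sum_{(1+\tau)\mu<\lambda_j\le K\mu}X_j\le C_{L,\tau}\,R^{-1/4}\mu^2 .
\end{equation}

\subsection{Completion of the proof of Theorem \ref{MASS}}

Fix $j$ with $(1+\tau)\mu<\lambda_j\le K\mu$. Call $p\in Q$ {\it free} if $B(p,2Rh)$ contains no common zero of $\phi_j$ and $\psi$. A point at distance more than $4Rh$ from all common zeros lies in a ball $B(x,h)$ with $x\in P_p$, and this $p$ is free. Hence
\begin{equation}\label{COVER}
E_{4R}(\phi_j,\psi)\le Ch^2\sum_{p\text{ free}}\ \sum_{x\in P_p}A_x(F_{j,p}).
\end{equation}

Let $p$ be free and $x\in P_p$. Then $\phi_j$ has constant sign on the connected set $\gamma_x$. If $x$ is short, this makes $q_{D_x}(F_{j,p})\ge0$, and so
$$
A_x(F_{j,p})\le q_x(F_{j,p}).
$$
If $x$ is long, it gives
$$
A_x(F_{j,p})\le q_x(F_{j,p})+\frac1L\,U_{j,x}V_{j,x},
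$$
where
$$
U_{j,x}=\sup_{d(x,y)\le2Lh}|\phi_j(y)|,\qquad V_{j,x}=\Big|\sum_{i=1}^L\phi_j(y_{x,i})\Big| .
$$
Inserting these bounds in \eqref{COVER},
\begin{equation}\label{POINTWISE}
E_{4R}(\phi_j,\psi)\le CX_j+\frac{Ch^2}L\sum_{x\text{ long}}U_{j,x}V_{j,x}.
\end{equation}

Now sum over $j$. Lemmas~\ref{MAX} and~\ref{BESSEL} give
$$
h^2\sum_j\sum_{x\text{ long}}U_{j,x}^2\le CL^{2/3}\mu^2,\qquad
h^2\sum_j\sum_{x\text{ long}}V_{j,x}^2\le CL\mu^2 .
$$
By the Cauchy--Schwarz inequality, the last term of \eqref{POINTWISE} contributes at most $CL^{-1/6}\mu^2$. Together with \eqref{LOW} and \eqref{XSUM}, this yields
$$
\sum_{\mu\le\lambda_j\le K\mu}E_{4R}(\phi_j,\psi)\le\big(C\tau+CL^{-1/6}+C_{L,\tau}R^{-1/4}\big)\mu^2 .
$$
Choose $\tau$, then $L$, then $R$, so that each of the three terms is less than $\epsilon/3$. This proves Theorem~\ref{MASS}, with $4R$ in place of $R$. \qed

\begin{rem}
For free $p$ we used only that $\phi_j$ does not take both signs on any $\gamma_x$ with $x\in P_p$. So the argument detects sign changes of $\phi_j$ along $Z_\psi$, and does not rely on tangencies of the two nodal sets.
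\end{rem}

\subsection{Counting: Proof of Theorem \ref{PAIRS} and Corollaries \ref{LFOUR} and \ref{ERG}}

Let $0<\alpha\le\frac12$. By Weyl's law we can fix $K$ so that, for large $\Lambda$, at most $\frac\epsilon4N(\Lambda)^2$ pairs have $\min(\lambda_j,\lambda_k)<\Lambda/K$. Order each remaining pair so that $\lambda_k\le\lambda_j$. Then $\lambda_j\le K\lambda_k$. Apply Theorem~\ref{MASS} to each $\psi=\phi_k$, with a sufficiently small value of its parameter $\epsilon$. By Markov's inequality there is $R$ such that
\begin{equation}\label{GOODPAIR}
\lambda_k\ge\Lambda/K\qquad\text{and}\qquad E_R(\phi_j,\phi_k)\le\alpha
\end{equation}
for all but $\frac\epsilon2N(\Lambda)^2$ pairs.

Take $\alpha=\frac12$ and a pair satisfying \eqref{GOODPAIR}, with $n=n(\phi_j,\phi_k)$ finite. The closed balls of radius $KR/\Lambda$ about the common zeros carry at least half of the mass of $\phi_j$. Their total area is at most $CnR^2\Lambda^{-2}$. By the Cauchy--Schwarz inequality,
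\begin{equation}\label{HOLDER}
\alpha^2\le CnR^2\Lambda^{-2}\,\|\phi_j\|_{L^4}^4 .
\end{equation}
This is the first assertion of Corollary~\ref{LFOUR}. Sogge's estimate $\|\phi_j\|_{L^4}\le C\lambda_j^{1/8}$ \cite{So1} now gives Theorem~\ref{PAIRS}. On a flat two-dimensional torus, Zygmund's argument \cite{Zy} gives $\|\phi_j\|_{L^4}\le C$, which proves the second assertion.

For Corollary~\ref{ERG}, choose a nonempty open set $V$ with $\overline V\subset U$. By quantum ergodicity \cite{Sh,Ze,CV}, there is $\alpha>0$ such that $\int_V\phi_j^2\ge2\alpha$ for a set of $j$ of density one. For such $j$ and a pair satisfying \eqref{GOODPAIR}, the balls about the common zeros which meet $V$ carry mass at least $\alpha$. For large $\Lambda$ their centres lie in $U$. So \eqref{HOLDER} holds with $n$ the number of common zeros in $U$. \qed

\section{\label{SPHERE}An eigenbasis with few crossings: Proof of Theorem \ref{SHARP}}

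In this section $\Lambda$ is a large power of $2$, the degree $\ell$ lies in $(\Lambda/2,\Lambda]$, and
$$
\delta=50\,\Lambda^{-1/2}\log\Lambda .
$$
Let $\mathcal H_\ell$ be the space of real spherical harmonics of degree $\ell$, let $o$ be the north pole, and put $\vartheta(x)=d(o,x)$. We start from orthonormalized Gaussian beams, as in Han's construction \cite{Ha}, and add the same small zonal harmonic to all of them.

\subsection{Orthonormal beams with a zonal tail}

For $u\in S^2$, choose an orthonormal frame $(u_1,u_2,u)$ and let $g_u\in\mathcal H_\ell$ be the $L^2$-normalized positive multiple of $\operatorname{Re}\,((u_1+iu_2)\cdot x)^\ell$. The normalizing factor is of order $\ell^{1/4}$, so
\begin{equation}\label{BEAM}
|g_u(x)|+|\nabla g_u(x)|\le C\ell^{5/4}e^{-\ell(u\cdot x)^2/4}\le C'\ell^{5/4}e^{-\sqrt\ell\,|u\cdot x|}.
\end{equation}
Two normalized highest weight harmonics whose axes make an angle $\alpha$ have inner product of modulus $\cos^{2\ell}(\alpha/2)$. Hence, for $\alpha=d(u,u')\le\pi/4$,
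$$
|\langle g_u,g_{u'}\rangle|\le\cos^{2\ell}(\alpha/2)+\sin^{2\ell}(\alpha/2)\le2e^{-\ell\alpha^2/4}.
$$

Let $S_\ell$ be a maximal $A\ell^{-1/2}$-separated subset of the cap $B(o,\pi/8)$, where $A$ is a large constant. Then $\#S_\ell$ is of order $\ell$. Write the Gram matrix of $\{g_u:u\in S_\ell\}$ as $I+\Gamma$. The norm
$$
\|\Gamma\|_*=\max_u\sum_{u'}|\Gamma_{uu'}|\,e^{\sqrt\ell\,d(u,u')}
$$
is submultiplicative, and $\|\Gamma\|_*\le\frac12$ if $A$ is large enough. The binomial series gives $\|(I+\Gamma)^{-1/2}\|_*\le2$. The functions $b_u=\sum_{u'}((I+\Gamma)^{-1/2})_{uu'}\,g_{u'}$ are orthonormal, and by \eqref{BEAM},
\begin{equation}\label{BDECAY}
|b_u(x)|+|\nabla b_u(x)|\le C\ell^{5/4}e^{-\sqrt\ell\,|u\cdot x|}.
\end{equation}

Let $Y\in\mathcal H_\ell$ be the normalized zonal harmonic about $o$. By the reproducing property and \eqref{BEAM}, $|\langle Y,g_u\rangle|\le C|g_u(o)|\le Ce^{-c\ell}$ for $u\in S_\ell$. So the normalized projection $Y'$ of $Y$ onto the orthogonal complement of the $b_u$ satisfies $\|Y'-Y\|_{C^1}\le Ce^{-c'\ell}$. Put $\beta=\ell^{-10}$ and
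$$
f_u=b_u+\beta Y'+\kappa\sum_{u'\in S_\ell}b_{u'}\qquad(u\in S_\ell),
$$
where $\kappa$ is the root of $\beta^2+2\kappa+\kappa^2\,\#S_\ell=0$ with $|\kappa|\le\beta^2$. This equation says exactly that the $f_u$ are orthonormal. By \eqref{BDECAY} and the choice of $\delta$,
\begin{equation}\label{TAIL}
|\beta^{-1}f_u-Y|+|\nabla(\beta^{-1}f_u-Y)|\le C\ell^{-7}\qquad\text{on }\{x:|u\cdot x|\ge\delta\}.
\end{equation}

\subsection{The nodal lines of $f_u$}

\begin{lem}\label{LINES}
For large $\Lambda$ and $u\in S_\ell$:
\begin{enumerate}
\item[(a)] at each point of $Z_{f_u}$ with $|u\cdot x|\ge\delta$, the nodal set is smooth and makes an angle $O(\ell^{-8})$ with the circle of latitude;
\item[(b)] the length of $Z_{f_u}$ in any ball of radius $4\delta$ is at most $C\Lambda\delta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Legendre's equation, the function $Y^2+|\nabla Y|^2/(\ell(\ell+1))$ has $\vartheta$-derivative $-2\cot\vartheta\,|\nabla Y|^2/(\ell(\ell+1))$. It is therefore smallest on the equator. The values of the Legendre polynomial and its derivative at $0$ show that it is bounded below there, uniformly in $\ell$. Thus
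\begin{equation}\label{SONIN}
|Y|+\ell^{-1}|\nabla Y|\ge c>0\qquad\text{on }S^2 .
\end{equation}
At a zero of $f_u$ with $|u\cdot x|\ge\delta$, \eqref{TAIL} and \eqref{SONIN} give $|\nabla Y|\ge c\ell/2$. Then \eqref{TAIL} proves (a).

For (b) we use the following estimate of Donnelly and Fefferman \cite[\S6]{DF}, a consequence of the formulae of Jensen and Crofton. If $F\not\equiv0$ is holomorphic on $\{|z|<100\}\subset\C^2$ and $\sup|F|\le e^{H}\sup_{B_1}|F|$ with $H\ge1$, then the real zero set of $F$ in $B_1\subset\R^2$ has length at most $CH$.

Take rotated spherical coordinates in which the centre of the given ball lies on the equator. In each of the two coordinates, $f_u$ is a trigonometric polynomial of degree at most $\ell$. Since $\|f_u\|_{L^\infty}\le C\ell^{1/2}$, its holomorphic extension to a complex ball of radius $O(\delta)$ is at most $e^{C\Lambda\delta}$. The concentric real ball of radius $3\delta$ contains a point with $|u\cdot x|\ge\delta$, and there $|f_u|+|\nabla f_u|\ge c\ell^{-10}$ by \eqref{TAIL} and \eqref{SONIN}. The second derivatives of $f_u$ are $O(\ell^{5/2})$, so $|f_u|\ge\ell^{-25}$ somewhere in the ball of radius $4\delta$. We may therefore apply the estimate, after rescaling by a constant multiple of $\delta$, with $H=C\Lambda\delta$. This gives (b).
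\end{proof}

\subsection{Rotating the eigenspaces}

For each $\ell\in(\Lambda/2,\Lambda]$, choose $\rho_\ell$ independently and uniformly from the rotations through an angle at most $\delta$. Replace every $f_u\in\mathcal H_\ell$ by $f_u\circ\rho_\ell^{-1}$. This preserves orthonormality.

\begin{lem}\label{KIN}
If $\ell\ne\ell'$, $u\in S_\ell$ and $u'\in S_{\ell'}$, then the expected number of common zeros of the two rotated functions is at most $C\Lambda^2\delta$.
\end{lem}

\begin{proof}
Let $Z,Z'$ be the two nodal sets before rotation. We must count $Z\cap\rho Z'$, where $\rho=\rho_\ell^{-1}\rho_{\ell'}$. The law of $\rho$ has a density $p(\rho)\le C\delta^{-3}$ with respect to Haar measure, supported on the rotations through angles at most $2\delta$. By Poincar\'e's formula for the kinematic density \cite{Sa}, the expectation is
\begin{equation}\label{POINCARE}
C\int_Z\int_{Z'}\int_0^{2\pi}p(\rho_{x,y,\alpha})\,|\sin\alpha|\,d\alpha\,ds(y)\,ds(x).
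\end{equation}
Here $\rho_{x,y,\alpha}$ is the rotation which takes $y$ to $x$ and makes the angle between the oriented tangents equal to $\alpha$. The integrand vanishes unless $d(x,y)\le2\delta$, and then it is supported on a set of $\alpha$ of length $O(\delta)$.

Put $\omega(x)=1$ if $x$ is within $10\delta$ of one of the great circles $u^\perp$, $u'^\perp$, and $\omega(x)=\min(1,\delta/\sin\vartheta(x))$ otherwise. At $x$, the circles of latitude about $o$ and about $\rho o$ make an angle $O(\delta/\sin\vartheta(x))$. By Lemma~\ref{LINES}(a), it follows that $|\sin\alpha|\le C\omega(x)$ on the support of the integrand. Using Lemma~\ref{LINES}(b) for the integral in $y$, we bound \eqref{POINCARE} by
$$
C\delta^{-3}\cdot\delta\cdot\Lambda\delta^2\int_Z\omega\,ds=C\Lambda\int_Z\omega\,ds .
$$
Cover $S^2$ by balls $B$ of radius $\delta$ with bounded overlap. Then $\sum_B\sup_B\omega\le C\delta^{-1}$. A second application of Lemma~\ref{LINES}(b) gives $\int_Z\omega\,ds\le C\Lambda\delta$.
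\end{proof}

There are at least $c\Lambda^4$ pairs as in Lemma~\ref{KIN}. Fix rotations for which the mean number of common zeros over these pairs is at most $C\Lambda^2\delta$. At least half of the pairs then have at most $2C\Lambda^2\delta=O(\Lambda^{3/2}\log\Lambda)$ common zeros.

Do this for every large power of $2$. The blocks of degrees $(\Lambda/2,\Lambda]$ are disjoint, so we obtain an orthonormal family in each $\mathcal H_\ell$ of large degree. Complete these families arbitrarily to a real orthonormal eigenbasis. For a general large frequency bound, the last complete block below it supplies a positive proportion of all pairs. This proves Theorem~\ref{SHARP}. \qed

\section{\label{NOTATION}Notational appendix}

\begin{enumerate}
\item $\phi_j,\lambda_j,N(\Lambda)$: the eigenbasis, its frequencies and the counting function.
\item $\psi,\mu,h=1/\mu$: the eigenfunction of lower frequency, its frequency and its wavelength scale.
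\item $n(\phi,\psi)$: the number of common zeros. $E_R(\phi,\psi)$: the mass of $\phi$ far from them, defined in \eqref{EDEF}.
\item $B(x,r)$: a geodesic ball. $B_R$: a closed Euclidean disc about $0$. $J_k$: the Bessel function of order $k$.
\item $\sigma_q$, size, balanced: see Definition~\ref{FORM}. $q_D$: the form of Lemma~\ref{CHORD}.
\item $W,n_W$: a spectral interval and its normalizing factor in \eqref{WINDOW}. $\Pi_f$: the kernel in \eqref{SMOOTH}.
\item $K$: the largest ratio of frequencies. $Lh$: the scale separating long arcs from short loops. $Rh$: the scale of the discs on which Theorem~\ref{AO} is applied.
\end{enumerate}

\end{document}
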